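\documentclass[11pt]{article}

\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath, amssymb, amsthm, enumitem, parskip}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\expect}{\mathbb{E}}
\DeclareMathOperator{\vary}{var}
\newcommand{\real}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\nP}[1]{\lVert #1 \rVert_{L^2(P)}}
\newcommand{\nPn}[1]{\lVert #1 \rVert_{L^2(P_n)}}
\newcommand{\nH}[1]{\lVert #1 \rVert_H}
\newcommand{\ip}[2]{\langle #1, #2 \rangle_H}

\begin{document}

\title{A Short Proof of the Optimal Rate for Ivanov-Regularised Least-Squares Estimators over RKHSs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the main theorem of Page and Gr\"{u}new\"{a}lder on least-squares estimation over a ball of an RKHS. The theorem states that the clipped estimator has expected squared $L^2$ error of order $n^{-\beta/(1+\beta)}$ when the noise has bounded variance and the regression function is a bounded element of an interpolation space with parameter $\beta$. Our proof translates a finite-dimensional Gaussian density and applies Jensen's inequality. It needs no symmetrisation, contraction principle, concentration inequality or spectral theory. The assumptions are unchanged and the constants are smaller. The same lemma gives the bound for unbounded regression functions and the high-probability bound, for which it removes the need for an $L^\infty$ interpolation space. Finally, we recover the adaptive rates without chaining.
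\end{abstract}

\textbf{Keywords:} Change of Measure, Interpolation Space, Ivanov Regularisation, Regression, RKHS

\section{Introduction} \label{sIntro}

The analysis of a least-squares estimator with random covariates involves two tasks. We must show that the estimator is close to the regression function at the observed covariates, and we must carry this conclusion over to a new covariate. The first task is easy under Ivanov regularisation, in which the empirical risk is minimised over a ball of a reproducing-kernel Hilbert space (RKHS). The work lies in the second, because the estimator depends on the points at which its error has been measured.

\citet{page2019} carry out both tasks for any separable RKHS $H$ with a bounded and measurable kernel. Their main theorem concerns a bounded regression function in the interpolation space with parameter $\beta$ between $L^2(P)$ and $H$, where $P$ is the law of the covariates. It bounds the expected squared $L^2(P)$ error of the clipped estimator for every radius. A suitable radius then gives the order $n^{-\beta/(1+\beta)}$ from $n$ observations, which they note is optimal by a lower bound of \citet{steinwart2009}. For the second task, they control a two-sided empirical process indexed by pairs of clipped functions. This takes a symmetrisation and two applications of the contraction principle for Rademacher processes.

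In this paper, we avoid that process. Only one side of the comparison between the empirical error and the $L^2(P)$ error is needed, and we can afford to lose a constant factor. For a single function, such a comparison follows from $e^{-u} \leq 1 - u + u^2/2$ for $u \geq 0$. It therefore holds on average for a Gaussian random function. Translating the Gaussian density centres this average at any point of the ball, at a cost controlled by the radius. The Gaussian perturbation is then easy to remove, since at each covariate it points away from the regression function at least half of the time. The whole proof of the main theorem is in Appendix \ref{aMain}. The later appendices concern further results.

\section{RKHSs and Interpolation Spaces} \label{sRKHS}

Let $(S, \mathcal{S}, P)$ be a probability space and let $H$ be an RKHS on $S$ with kernel $k$ and closed unit ball $B_H$. Writing $k_x = k(x, \cdot)$, we have $h(x) = \ip{h}{k_x}$ for $h \in H$ and $x \in S$. Our only assumption on the space is
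\begin{enumerate}[label={($H$)}]
\item $H$ is separable, $k$ is measurable and $\kappa = \sup_{x \in S} k(x, x)^{1/2} < \infty$. \label{H}
\end{enumerate}
The constant $\kappa$ is written $\lVert k \rVert_\infty$ by \citet{page2019}. We ignore the trivial case $\kappa = 0$. Under \ref{H}, each $h \in H$ is measurable and $\lVert h \rVert_\infty \leq \kappa \nH{h}$.

For $\beta \in (0, 1)$, a function $g \in L^2(P)$ belongs to the interpolation space $[L^2(P), H]_{\beta, \infty}$ with norm at most $B$ if
\begin{equation}
\inf_{h \in H} \left( \nP{h - g} + t \nH{h} \right) \leq B t^\beta \quad \text{for all } t > 0. \label{eInter}
\end{equation}
This condition enters our bounds only through the approximation error
\begin{equation*}
I_2(g, r) = \inf_{h \in r B_H} \nP{h - g}^2.
\end{equation*}
The following estimate is due to \citet{smale2003}. We include its proof in Appendix \ref{aMain}.

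\begin{lemma} \label{lApprox}
If \eqref{eInter} holds, then $I_2(g, r) \leq B^{2/(1-\beta)} r^{-2\beta/(1-\beta)}$ for all $r > 0$.
\end{lemma}

\section{Literature Review} \label{sLit}

Most research on RKHS regression penalises the norm instead of constraining it. \citet{smale2007} analyse the penalised estimator through the kernel operator, while \citet{steinwart2009} obtain optimal rates for its clipped version when the response variables are bounded. \citet{mourtada2022} give an elementary analysis based on exchangeability and matrix convexity. It treats a fixed penalty, whereas the penalty which corresponds to a norm constraint depends on the data.

For the constrained estimator, symmetrisation and contraction are used both by \citet{page2019} and in their later work on choosing the radius \citep{page2021}. \citet{vaskevicius2023} avoid contraction for Euclidean balls by combining localisation with a concentration inequality for sums of random rank-one matrices. Their excess risk bound contains a logarithmic factor. More recently, \citet{schoelpple2026} place Ivanov regularisation within a general theory of self-regularised methods. We know of no earlier proof of the main theorem which avoids both empirical process theory and matrix concentration.

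The technique we use comes from PAC-Bayesian analysis \citep{mcallester1999}. \citet{langford2002} use translated Gaussian distributions to obtain margin bounds, and \citet{audibert2011} apply PAC-Bayesian arguments to least squares. The closest work to ours is that of \citet{oliveira2016}, \citet{catoni2016} and \citet{giulini2018}, who control random quadratic forms by Gaussian perturbation under fourth-moment conditions. In particular, Giulini removes a symmetric perturbation from a truncated square at the cost of a factor of 2 (inequality (7.5) of the arXiv version), and reaches Hilbert spaces through finite-dimensional subspaces. We use both devices. Bounding the norm of a subgaussian vector by the same method, as we do in Lemma \ref{lNoise}, is also known \citep[see][]{zhivotovskiy2024}. What we add is the observation that, for the clipped squared error, the method needs no condition on $P$ and reduces to a few lines which give the theorem in full.

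\section{Contribution}

Let the regression function $g$ be bounded by $C$ and the noise variance by $\sigma^2$. The main result of \citet{page2019}, Theorems 6 and 7 in the numbering of the arXiv version, bounds the expected squared $L^2(P)$ error of the clipped estimator with radius $r$ by
\begin{equation}
\frac{8 \kappa (16 C + \sigma) r}{n^{1/2}} + 10 I_2(g, r) \label{eOld}
\end{equation}
and deduces the order $n^{-\beta/(1+\beta)}$. Under the same assumptions, we prove the bound
\begin{equation*}
\frac{6 \kappa (2 C + \sigma) r}{n^{1/2}} + 3 I_2(g, r)
\end{equation*}
and deduce the same order for the same radius (Theorems \ref{tMain} and \ref{tRate}). The only substantial step is Lemma \ref{lTransfer}, which also leads to the other rates in their paper. Table \ref{tabRes} lists the tools which are no longer needed.

\begin{table}[h]
\begin{center}
\begin{tabular}{l|ccl}
Bound & Their Theorems & Our Theorems & Tools Removed \\
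\hline
Expectation, bounded $g$ & 6, 7 & \ref{tMain}, \ref{tRate} & Symmetrisation, contraction \\
Expectation, unbounded $g$ & 4, 5 & \ref{tUnbdd} & Symmetrisation, contraction \\
High probability & 10, 11 & \ref{tProb} & Also Talagrand, Hanson--Wright \\
Validation rates & 9, 13 & \ref{tVal}, \ref{tProbVal} & Also chaining
\end{tabular}
\end{center}
\caption{Results of \citet{page2019} and their counterparts here}
\label{tabRes}
\end{table}

\section{Problem Definition}

We observe i.i.d.\ pairs $(X_i, Y_i)$ in $S \times \real$ for $1 \leq i \leq n$, with $X_i \sim P$ and $\expect(Y_i^2) < \infty$. The regression function $g \in L^2(P)$ is given by $g(X_i) = \expect(Y_i \mid X_i)$, and the errors are $\eps_i = Y_i - g(X_i)$. We write $P_n$ for the empirical distribution of the covariates. The main theorem uses the following assumptions, in which $B, C > 0$ and $\beta \in (0, 1)$.
\begin{enumerate}[label={($Y$1)}]
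\item $\vary(Y_i \mid X_i) \leq \sigma^2$ almost surely. \label{Y1}
\end{enumerate}
\begin{enumerate}[label={($g$\arabic*)}]
\item $g$ satisfies \eqref{eInter}. \label{g1}
\item $\lVert g \rVert_\infty \leq C$. \label{g2}
\end{enumerate}

\section{Ivanov Regularisation}

For $r \geq 0$, the estimator $\hat h_r$ minimises the empirical risk
\begin{equation*}
\frac{1}{n} \sum_{i=1}^n (f(X_i) - Y_i)^2
\end{equation*}
over $f \in r B_H$. Projecting onto the span of the $k_{X_i}$ preserves this risk and does not increase the norm, and the risk is strictly convex on the span. Hence there is exactly one minimiser in the span, and it is the minimiser of least norm. We take $\hat h_r$ to be this one and check that it is measurable in Appendix \ref{aMeas}. Except for validation, our proofs apply to any measurable choice of minimiser. The clipped estimator is $V \hat h_r$, where $V(y) = \max(-C, \min(y, C))$ is applied pointwise.

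Let
\begin{equation*}
\xi = \frac{1}{n} \sum_{i=1}^n \eps_i k_{X_i}.
\end{equation*}
Up to a term which does not involve $f$, the empirical risk of $f \in H$ is $\nPn{f - g}^2 - 2 \ip{\xi}{f}$. Therefore,
\begin{equation}
\nPn{\hat h_r - g}^2 \leq \nPn{h - g}^2 + 2 \ip{\xi}{\hat h_r - h} \quad \text{for all } h \in r B_H. \label{eBasic}
\end{equation}
This standard inequality settles the first task of Section \ref{sIntro}. We treat its last term by the Cauchy--Schwarz inequality, as do \citet{page2019}.

\begin{lemma} \label{lEmp}
Under \ref{Y1} and \ref{H}, for all $r > 0$,
\begin{equation*}
\expect \nPn{\hat h_r - g}^2 \leq \frac{2 \kappa \sigma r}{n^{1/2}} + I_2(g, r).
\end{equation*}
\end{lemma}

\section{Expectation Bounds}

The next lemma settles the second task. It involves only the covariates, so here $g$ can be any measurable function bounded by $C$.

\begin{lemma} \label{lTransfer}
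Suppose that \ref{H} and \ref{g2} hold. For $r > 0$, let
\begin{equation*}
Z = \sup_{f \in r B_H} \left( \nP{V f - g}^2 - 3 \nPn{f - g}^2 \right) - \frac{12 \kappa C r}{n^{1/2}}.
\end{equation*}
Then $\expect \exp(n Z / (18 C^2)) \leq 1$. In particular, $\expect Z \leq 0$.
\end{lemma}

Combining the two lemmas gives a bound which implies \eqref{eOld}.

\begin{theorem} \label{tMain}
Under \ref{Y1}, \ref{H} and \ref{g2}, for all $r > 0$,
\begin{equation*}
\expect \nP{V \hat h_r - g}^2 \leq \frac{6 \kappa (2 C + \sigma) r}{n^{1/2}} + 3 I_2(g, r).
\end{equation*}
\end{theorem}

The rate now comes from Lemma \ref{lApprox}. We keep the radius used by \citet{page2019}, so that the two statements can be compared directly.

\begin{theorem} \label{tRate}
Under \ref{Y1}, \ref{H}, \ref{g1} and \ref{g2}, for all $r > 0$,
\begin{equation*}
\expect \nP{V \hat h_r - g}^2 \leq \frac{6 \kappa (2 C + \sigma) r}{n^{1/2}} + \frac{3 B^{2/(1-\beta)}}{r^{2\beta/(1-\beta)}}.
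\end{equation*}
If $D_1 > 0$ and
\begin{equation*}
r = D_1 B^{2/(1+\beta)} \left( \frac{n^{1/2}}{\kappa (16 C + \sigma)} \right)^{(1-\beta)/(1+\beta)},
\end{equation*}
then, with $D_2 = 6 D_1 + 3 D_1^{-2\beta/(1-\beta)}$,
\begin{equation*}
\expect \nP{V \hat h_r - g}^2 \leq D_2 B^{2/(1+\beta)} \left( \kappa (16 C + \sigma) \right)^{2\beta/(1+\beta)} n^{-\beta/(1+\beta)}.
\end{equation*}
\end{theorem}

Clipping at the level $\kappa r$ does not alter any function in $r B_H$. Hence Lemma \ref{lTransfer} also covers the unclipped estimator, with no bound on $g$.

\begin{theorem} \label{tUnbdd}
Under \ref{Y1} and \ref{H}, for all $r > 0$,
\begin{equation*}
\expect \nP{\hat h_r - g}^2 \leq \frac{8 \kappa \sigma r}{n^{1/2}} + \frac{16 \kappa^2 r^2}{n^{1/2}} + 4 I_2(g, r).
\end{equation*}
If \ref{g1} also holds and $r = D_1 \kappa^{-(1-\beta)} B n^{(1-\beta)/4}$ for $D_1 > 0$, then the right-hand side is at most
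\begin{equation*}
\left( 16 D_1^2 + 4 D_1^{-2\beta/(1-\beta)} \right) \kappa^{2\beta} B^2 n^{-\beta/2} + 8 D_1 \kappa^\beta B \sigma n^{-(1+\beta)/4}.
\end{equation*}
\end{theorem}

\subsection{Validation}

The radius in Theorem \ref{tRate} depends on $\beta$, but it can be chosen from a second sample instead. Let $(\tilde X_i, \tilde Y_i)$ for $1 \leq i \leq \tilde n$ be i.i.d.\ and independent of the first sample, with $\tilde X_i \sim P$, and put $\tilde \eps_i = \tilde Y_i - g(\tilde X_i)$. A random variable $U$ is called $v$-subgaussian if $\expect e^{\theta U} \leq e^{v \theta^2/2}$ for all $\theta \in \real$, and the conditional version is defined with conditional expectations. For constants $a, b, c > 0$, we assume
\begin{enumerate}[label={($\tilde Y$)}]
\item $\tilde \eps_i$ is $\tilde \sigma^2$-subgaussian given $\tilde X_i$, and $\tilde n \geq c n$. \label{tY}
\end{enumerate}
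\begin{enumerate}[label={($R$)}]
\item $R$ is a compact subset of $[0, \rho]$, where $\rho = a n^{1/2}$, and $R$ meets $[r, r + b]$ for all $r \in [0, \rho]$. \label{R}
\end{enumerate}
Both the interval and the grid considered by \citet{page2019} satisfy \ref{R}. Let $\hat r$ be the smallest minimiser over $r \in R$ of the validation risk $\tilde n^{-1} \sum_i (V \hat h_r(\tilde X_i) - \tilde Y_i)^2$.

\begin{theorem} \label{tVal}
Under \ref{Y1}, \ref{H}, \ref{g1}, \ref{g2}, \ref{tY} and \ref{R}, there is a constant $D$, independent of $n$ and $\tilde n$, such that
\begin{equation*}
\expect \nP{V \hat h_{\hat r} - g}^2 \leq D n^{-\beta/(1+\beta)}.
\end{equation*}
\end{theorem}

\section{High-Probability Bounds}

Lemma \ref{lTransfer} bounds an exponential moment, so Markov's inequality already controls the tail of $Z$. To control the right-hand side of \eqref{eBasic} as well, we strengthen \ref{Y1} to
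\begin{enumerate}[label={($Y$2)}]
\item $\eps_i$ is $\sigma^2$-subgaussian given $X_i$. \label{Y2}
\end{enumerate}

\begin{theorem} \label{tProb}
Suppose that \ref{Y2}, \ref{H} and \ref{g2} hold. For all $r > 0$ and $t \geq 1$,
\begin{equation*}
\nP{V \hat h_r - g}^2 \leq \frac{15 \kappa (C + 2 \sigma) r t^{1/2}}{n^{1/2}} + \frac{24 C^2 t}{n} + 6 I_2(g, r)
\end{equation*}
with probability at least $1 - 3 e^{-t}$. If \ref{g1} also holds and $r = D_1 (n/t)^{(1-\beta)/(2(1+\beta))}$ for $D_1 > 0$, then the right-hand side is at most
\begin{equation*}
\left( 15 \kappa (C + 2 \sigma) D_1 + 6 B^{2/(1-\beta)} D_1^{-2\beta/(1-\beta)} \right) \left( \frac{t}{n} \right)^{\beta/(1+\beta)} + \frac{24 C^2 t}{n}.
\end{equation*}
\end{theorem}

The corresponding results of \citet{page2019} use the supremum norm in place of the $L^2(P)$ norm, both in the approximation error and in \eqref{eInter}. The supremum norm is the larger of the two, so Theorem \ref{tProb} implies those results.

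\subsection{Validation}

The adaptive estimator satisfies a bound of the same order in $n$, again without an $L^\infty$ interpolation space.

\begin{theorem} \label{tProbVal}
Under \ref{Y2}, \ref{H}, \ref{g1}, \ref{g2}, \ref{tY} and \ref{R}, there is a constant $D$, independent of $n$, $\tilde n$ and $t \geq 1$, such that
\begin{equation*}
\nP{V \hat h_{\hat r} - g}^2 \leq D t^{1/2} n^{-\beta/(1+\beta)} + \frac{24 C^2 t}{n}
\end{equation*}
with probability at least $1 - 4 e^{-t}$.
\end{theorem}

\section{Discussion}

The optimal rate rests on three properties of clipping. It bounds the error, it does not increase the error and it is monotone. The first two give an exponential inequality for a single function, and the third allows the Gaussian perturbation to be removed. The order $\kappa C r / n^{1/2}$ arises from balancing the variance $\kappa^2 s^2$ of a perturbation of scale $s$ against the cost $C^2 r^2 / (n s^2)$ of translating it.

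The price of the method is the factor 3 in front of $I_2(g, r)$. This factor can be reduced to 1 by starting from Lemma \ref{lEmp} and applying symmetrisation and contraction directly to the functions $(V f - g)^2$. That route streamlines the original proof, but it still depends on both tools, and it needs a further concentration inequality to give a tail bound. We have not considered lower bounds, or the faster rates which are available when the eigenvalues of the kernel operator decay quickly.

\appendix

\section{Proof of Expectation Bound for Bounded Regression Function} \label{aMain}

We begin with the error at the observed covariates.

\begin{proof}[Proof of Lemma \ref{lEmp}]
The pairs $(X_i, \eps_i)$ are independent and $\expect(\eps_i \mid X_i) = 0$. Hence $\expect \ip{\xi}{h} = 0$ for fixed $h \in H$, and
\begin{equation*}
\expect \nH{\xi}^2 = \frac{1}{n^2} \sum_{i=1}^n \expect \left( \eps_i^2 k(X_i, X_i) \right) \leq \frac{\kappa^2 \sigma^2}{n}.
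\end{equation*}
It follows that $\expect \ip{\xi}{\hat h_r} \leq r \expect \nH{\xi} \leq \kappa \sigma r / n^{1/2}$. Take expectations in \eqref{eBasic}, and then the infimum over $h \in r B_H$.
\end{proof}

We now compare the empirical error with the $L^2(P)$ error.

\begin{proof}[Proof of Lemma \ref{lTransfer}]
For $f \in H$, define
\begin{equation*}
G(f) = \frac{n}{18 C^2} \left( 2 \nP{V f - g}^2 - 3 \nPn{f - g}^2 \right).
\end{equation*}

\emph{A single function.} Fix $f$ and put $u = (V f - g)^2 / (6 C^2)$. Since $\lvert g \rvert \leq C$, we have $u \leq (f - g)^2 / (6 C^2)$ and $0 \leq u \leq 2/3$. The latter gives $e^{-u} \leq 1 - u + u^2/2 \leq 1 - 2u/3$. Writing $m = \frac{2}{3} \int u \, dP$ and using independence,
\begin{equation}
\expect e^{G(f)} \leq e^{n m} \prod_{i=1}^n \expect e^{-u(X_i)} \leq e^{n m} (1 - m)^n \leq 1. \label{eSingle}
\end{equation}

\emph{Translating a Gaussian.} Let $H_d$ be the span of the first $d$ vectors $e_1, \ldots, e_d$ of an orthonormal basis of $H$. For $s > 0$, let $W = s \sum_{j \leq d} \gamma_j e_j$, where the $\gamma_j$ are standard normal and independent of each other and the data. We write $\expect_W$ for integration over $W$ alone. By \eqref{eSingle} and Tonelli's theorem, $M = \expect_W e^{G(W)}$ satisfies $\expect M \leq 1$. The density of $W$ on $H_d$ is proportional to $\exp(-\nH{w}^2 / (2 s^2))$. For every $f \in H_d$, the substitution $w \mapsto f + w$ and Jensen's inequality give
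\begin{equation}
\log M = \log \expect_W \exp \left( G(f + W) - \frac{\ip{f}{W}}{s^2} - \frac{\nH{f}^2}{2 s^2} \right) \geq \expect_W G(f + W) - \frac{\nH{f}^2}{2 s^2}. \label{eShift}
\end{equation}

\emph{Removing the Gaussian.} For each $x \in S$, the variable $W(x)$ is centred and normal. Its variance is $s^2 \sum_{j \leq d} \ip{e_j}{k_x}^2 \leq \kappa^2 s^2$, so
\begin{equation*}
\expect_W \nPn{f + W - g}^2 \leq \nPn{f - g}^2 + \kappa^2 s^2.
\end{equation*}
If $V f(x) \geq g(x)$, then $V(f(x) + W(x)) \geq V f(x) \geq g(x)$ whenever $W(x) \geq 0$, because $V$ is non-decreasing. Otherwise, the reverse inequalities hold whenever $W(x) \leq 0$. In both cases, the clipped error at $x$ does not decrease on an event of probability at least $1/2$. Integrating over $x$ shows
\begin{equation*}
2 \expect_W \nP{V(f + W) - g}^2 \geq \nP{V f - g}^2.
\end{equation*}
Inserting these two bounds into \eqref{eShift}, we find that every $f \in r B_H \cap H_d$ satisfies
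\begin{equation*}
\frac{18 C^2}{n} \log M \geq \nP{V f - g}^2 - 3 \nPn{f - g}^2 - 3 \kappa^2 s^2 - \frac{9 C^2 r^2}{n s^2}.
\end{equation*}
Choose $s^2 = C r / (\kappa n^{1/2})$, so that the last two terms sum to $-12 \kappa C r / n^{1/2}$. Let $Z_d$ be defined as $Z$ with the supremum restricted to $r B_H \cap H_d$. Since $M$ does not depend on $f$,
\begin{equation*}
\expect \exp(n Z_d / (18 C^2)) \leq \expect M \leq 1.
\end{equation*}
The expression under the supremum is continuous in $f \in H$. Hence the suprema are measurable and $Z_d$ increases to $Z$ as $d$ increases to the dimension of $H$. Monotone convergence gives the first claim. As $Z$ is bounded, Jensen's inequality gives the second.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tMain}]
Since $\hat h_r \in r B_H$, the definition of $Z$ gives
\begin{equation}
\nP{V \hat h_r - g}^2 \leq 3 \nPn{\hat h_r - g}^2 + \frac{12 \kappa C r}{n^{1/2}} + Z. \label{eTransfer}
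\end{equation}
Take expectations and apply Lemmas \ref{lEmp} and \ref{lTransfer}.
\end{proof}

It remains to insert the approximation error.

\begin{proof}[Proof of Lemma \ref{lApprox}]
Let $A > B$ and $t = (A/r)^{1/(1-\beta)}$, so that $A t^\beta = t r$. By \eqref{eInter}, some $h \in H$ satisfies $\nP{h - g} + t \nH{h} \leq t r$. Then $h \in r B_H$ and $\nP{h - g} \leq t r = A^{1/(1-\beta)} r^{-\beta/(1-\beta)}$. Square this and let $A \downarrow B$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tRate}]
Theorem \ref{tMain} and Lemma \ref{lApprox} give the first bound. With $q = \kappa (16 C + \sigma) / n^{1/2}$, it is at most $6 q r + 3 B^{2/(1-\beta)} r^{-2\beta/(1-\beta)}$. At $r = D_1 B^{2/(1+\beta)} q^{-(1-\beta)/(1+\beta)}$, this equals $D_2 B^{2/(1+\beta)} q^{2\beta/(1+\beta)}$.
\end{proof}

\section{Proof of Expectation Bound for Unbounded Regression Function}

Here we clip the regression function instead of the estimator.

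\begin{proof}[Proof of Theorem \ref{tUnbdd}]
Take $C = \kappa r$, so that $V \hat h_r = \hat h_r$. We use $(y + z)^2 \leq 4 y^2/3 + 4 z^2$, followed by Lemma \ref{lTransfer} with $V g$ in place of $g$, to obtain
\begin{align*}
\expect \nP{\hat h_r - g}^2 &\leq \frac{4}{3} \expect \nP{\hat h_r - V g}^2 + 4 \nP{V g - g}^2 \\
&\leq 4 \expect \left( \nPn{\hat h_r - V g}^2 + \nPn{V g - g}^2 \right) + \frac{16 \kappa^2 r^2}{n^{1/2}}.
\end{align*}
For each $x$, the value $V g(x)$ lies between $\hat h_r(x)$ and $g(x)$. Hence the sum in brackets is at most $\nPn{\hat h_r - g}^2$, and Lemma \ref{lEmp} gives the first bound. For the second, apply Lemma \ref{lApprox} and substitute the value of $r$.
\end{proof}

\section{Proof of High-Probability Bound for Bounded Regression Function}

The translation inequality \eqref{eShift} also controls the noise.

\begin{lemma} \label{lNoise}
Under \ref{Y2} and \ref{H}, for $t \geq 1$, we have $\nH{\xi} \leq \frac{5}{2} \kappa \sigma (t/n)^{1/2}$ with probability at least $1 - e^{-t}$.
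\end{lemma}

\begin{proof}
We may take $\sigma > 0$, since otherwise $\xi = 0$ almost surely. For $\theta > 0$, redefine
\begin{equation*}
G(f) = n \theta \ip{\xi}{f} - \frac{n \theta^2 \sigma^2}{2} \nPn{f}^2 = \sum_{i=1}^n \left( \theta \eps_i f(X_i) - \frac{\theta^2 \sigma^2 f(X_i)^2}{2} \right).
\end{equation*}
Conditioning on the covariates shows that $\expect e^{G(f)} \leq 1$, so again $M = \expect_W e^{G(W)}$ has $\expect M \leq 1$. Take $s = 1$ and $f \in B_H \cap H_d$. Then $\expect_W \nPn{f + W}^2 \leq 2 \kappa^2$, and the calculation \eqref{eShift} gives
\begin{equation*}
\log M \geq n \theta \ip{\xi}{f} - n \theta^2 \sigma^2 \kappa^2 - 1/2.
\end{equation*}
Taking the supremum over $f$ and using monotone convergence in $d$, we obtain
\begin{equation*}
\expect \exp(n \theta \nH{\xi}) \leq \exp(n \theta^2 \sigma^2 \kappa^2 + 1/2).
\end{equation*}
Let $\theta = (t/n)^{1/2} / (\kappa \sigma)$. By Markov's inequality, $n \theta \nH{\xi} \leq 2 t + 1/2 \leq 5t/2$ with probability at least $1 - e^{-t}$.
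\end{proof}

For the approximation term, we use a Bernstein-type bound, as is usual for penalised estimators \citep[Chapter 7 of][]{steinwart2008}. This is what allows the $L^2(P)$ norm to replace the supremum norm.

\begin{proof}[Proof of Theorem \ref{tProb}]
Let $\eta = \kappa r (t/n)^{1/2}$. The squared error never exceeds $4 C^2$, so we may assume $\eta \leq C/2$. Fix $h \in r B_H$ and note that $(h - g)^2 \leq A$, where $A = 2 \kappa^2 r^2 + 2 C^2$. Since $e^u \leq 1 + 2u$ on $[0, 1]$, independence gives
\begin{equation*}
\expect \exp \left( n \nPn{h - g}^2 / A \right) \leq \exp \left( 2 n \nP{h - g}^2 / A \right).
\end{equation*}
By Markov's inequality and Lemmas \ref{lTransfer} and \ref{lNoise}, the three bounds
\begin{equation*}
\nPn{h - g}^2 \leq 2 \nP{h - g}^2 + \frac{A t}{n}, \qquad Z \leq \frac{18 C^2 t}{n}, \qquad r \nH{\xi} \leq \frac{5 \sigma \eta}{2}
\end{equation*}
hold together with probability at least $1 - 3 e^{-t}$. Also, $A t / n = 2 \eta^2 + 2 C^2 t / n \leq C \eta + 2 C^2 t / n$. On this event, \eqref{eBasic} and \eqref{eTransfer} give
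\begin{align*}
\nP{V \hat h_r - g}^2 &\leq 3 \nPn{h - g}^2 + 12 r \nH{\xi} + 12 C \eta + Z \\
&\leq 6 \nP{h - g}^2 + 15 (C + 2 \sigma) \eta + \frac{24 C^2 t}{n}.
\end{align*}
Distribution functions are right-continuous, so we may let $\nP{h - g}^2$ decrease to $I_2(g, r)$. For the second bound, apply Lemma \ref{lApprox} and substitute the value of $r$.
\end{proof}

\section{Proof of Bounds for Validation}

The following continuity property is due to \citet{page2019}, who prove it by diagonalising the kernel matrix. Convexity is enough.

\begin{lemma} \label{lCont}
If $0 \leq r \leq s$, then $\nH{\hat h_s - \hat h_r}^2 \leq s^2 - r^2$.
\end{lemma}

\begin{proof}
By convexity, no point on the segment from $\hat h_r$ to $\hat h_s$ has larger empirical risk than $\hat h_r$. Since $\hat h_r$ is the minimiser of least norm, no such point has smaller norm. Hence $\ip{\hat h_s - \hat h_r}{\hat h_r} \geq 0$, which rearranges to
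\begin{equation*}
\nH{\hat h_s - \hat h_r}^2 \leq \nH{\hat h_s}^2 - \nH{\hat h_r}^2.
\end{equation*}
This proves the claim if $\nH{\hat h_r} = r$. Otherwise, $\hat h_r$ is a local, and hence global, minimiser of the empirical risk on $H$. Then $\nH{\hat h_s} \leq \nH{\hat h_r}$ and the right-hand side is at most 0.
\end{proof}

A single net now gives an oracle inequality. It differs from the intermediate Theorems 8 and 12 of \citet{page2019}, having leading constant 1 but an extra factor $\tilde n$ inside the logarithm. This factor does not affect the rates.

\begin{lemma} \label{lVal}
Suppose that \ref{H}, \ref{g2}, \ref{tY} and \ref{R} hold. Fix $r_0 \in R$ and put
\begin{equation*}
\Delta = \nP{V \hat h_{\hat r} - g}^2 - \nP{V \hat h_{r_0} - g}^2, \qquad L = \log(4 + 2 \kappa^2 \rho^2 \tilde n / C^2).
\end{equation*}
Then $\expect \Delta \leq 28 C (C + \tilde \sigma) (L / \tilde n)^{1/2}$. For $t > 0$, we also have $\Delta \leq 28 C (C + \tilde \sigma) ((L + t) / \tilde n)^{1/2}$ with probability at least $1 - e^{-t}$.
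\end{lemma}

\begin{proof}
Condition on the first sample. For $f \in F = \{ V \hat h_r : r \in R \}$, let
\begin{equation*}
U(f) = \frac{1}{\tilde n} \sum_{i=1}^{\tilde n} \left( \nP{f - g}^2 - (f - g)^2(\tilde X_i) + 2 \tilde \eps_i f(\tilde X_i) \right).
\end{equation*}
Up to a term which does not involve $f$, the validation risk is $\nP{f - g}^2 - U(f)$. Hence $\Delta \leq 2 \sup_{f \in F} \lvert U(f) \rvert$. A centred random variable with values in an interval of length $l$ is $l^2/4$-subgaussian \citep{hoeffding1963}. Applying \ref{tY} given the $\tilde X_i$, and then this fact with $l = 4 C^2$, shows that $U(f)$ is $v$-subgaussian for $v = 4 C^2 (C + \tilde \sigma)^2 / \tilde n$.

Let $\delta = C / \tilde n^{1/2}$. Group the $r \in R$ by the integer part of $\kappa^2 r^2 / \delta^2$ and select one from each group. By Lemma \ref{lCont}, this yields $f_1, \ldots, f_N \in F$ with $N \leq 1 + \kappa^2 \rho^2 / \delta^2$ such that every $f \in F$ has $\lVert f - f_j \rVert_\infty \leq \delta$ for some $j$. For this $j$,
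\begin{equation*}
\lvert U(f) - U(f_j) \rvert \leq 8 C \delta + U_0, \qquad \text{where } U_0 = \frac{2 \delta}{\tilde n} \sum_{i=1}^{\tilde n} \lvert \tilde \eps_i \rvert.
\end{equation*}
Therefore $\Delta \leq 4 T + 16 C \delta$, where $T = \max(U_0, \lvert U(f_1) \rvert, \ldots, \lvert U(f_N) \rvert)$. For $\theta > 0$, Jensen's inequality gives $\expect e^{\theta U_0} \leq \expect e^{2 \theta \delta \lvert \tilde \eps_1 \rvert} \leq 2 e^{v \theta^2/2}$, so
\begin{equation*}
\expect e^{\theta T} \leq 2 (N + 1) e^{v \theta^2/2} \leq e^{L + v \theta^2/2}.
\end{equation*}
Optimising over $\theta$ in Jensen's and Markov's inequalities shows that $\expect T \leq (2 v L)^{1/2}$, and that $T \leq (2 v (L + t))^{1/2}$ with probability at least $1 - e^{-t}$. Both claims now hold because $L \geq 1$ and $8 \cdot 2^{1/2} + 16 \leq 28$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{tVal} and \ref{tProbVal}]
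Let $r_1 = a n^{(1-\beta)/(2(1+\beta))} \leq \rho$ and choose $r_0 \in R \cap [r_1, r_1 + b]$. By Lemma \ref{lApprox}, both $r_0 / n^{1/2}$ and $I_2(g, r_0)$ are at most constant multiples of $n^{-\beta/(1+\beta)}$. The same is true of $(L / \tilde n)^{1/2}$, because $\rho^2 \leq a^2 \tilde n / c$, $\beta/(1+\beta) < 1/2$ and $\tilde n \geq c n$. Adding the first bound of Lemma \ref{lVal} to Theorem \ref{tMain} at $r_0$ proves Theorem \ref{tVal}. Adding the second to Theorem \ref{tProb} at $r_0$, and using $L + t \leq 2 L t$, proves Theorem \ref{tProbVal}.
\end{proof}

\section{Estimator Measurability} \label{aMeas}

For completeness, we check that the estimators are random variables. The map $x \mapsto k_x$ is measurable because $H$ is separable and its elements are measurable. Let $\Pi_r$ be the radial projection onto $r B_H$ and consider the projected gradient step
\begin{equation*}
f \mapsto \Pi_r \left( f - \frac{1}{n \kappa^2} \sum_{i=1}^n (f(X_i) - Y_i) k_{X_i} \right).
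\end{equation*}
It maps the span of the $k_{X_i}$ into itself and fixes $\hat h_r$. On this span, the self-adjoint map $f \mapsto (n \kappa^2)^{-1} \sum_i f(X_i) k_{X_i}$ has eigenvalues in $(0, 1]$, so the step has Lipschitz constant less than 1. Its iterates from 0 therefore converge to $\hat h_r$. They are jointly measurable in the data and $r$, and hence so is $\hat h_r$.

By Lemma \ref{lCont}, the validation risk is continuous in $r$, so $\hat r$ exists. We have $\hat r \leq r$ exactly when the infima of this risk over $R \cap [0, r]$ and over $R$ agree. Both infima can be taken over countable sets, so $\hat r$ is measurable.

\end{document}
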